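# Clusters of entangled quasiparticles after quenches with inhomogeneous Hamiltonians

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the hydrodynamic limit of the entanglement entropy for two free-fermion chains joined at an interface. The result holds for arbitrary finite-range periodic Hamiltonians, arbitrary periodic Gaussian initial states on the two sides, and any finite union of intervals. Scattering links the multiplets of quasiparticles emitted by the initial state into clusters, and the entropy is a trace over these clusters. For entangled pairs this corrects a formula conjectured by di Pasquale, Rottoli and Alba. Larger unit cells give new effects. For the XX chain we prove that the clusters are trees for all but finitely many heights of the field step. The growth rate then follows from an exact Bethe-lattice recursion, in which the interface enters only through its transmission coefficient. For long periods the trees percolate, and the quasiparticles no longer split into finite independent groups. Finally, we show that the growth rate across a conformal defect jumps when an arbitrarily small step is switched on, and we compute the jump exactly.

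## 1 Introduction

The quasiparticle picture is the standard description of entanglement growth after a quench in an integrable chain [2–4]. The initial state emits entangled pairs or, if its unit cell is larger, entangled multiplets [5–8]. Different multiplets are uncorrelated, and the entropy is the sum of their contributions. This remains so when two different states are joined and evolved with a homogeneous Hamiltonian [9].

Di Pasquale, Rottoli and Alba [1] considered instead a Hamiltonian $H=H_L+H_R$ whose two halves differ. For the XX and Ising chains they conjectured that the half-chain entropy grows at the rate

$$
\Gamma_{\rm conj}=\int\frac{dE}{2\pi}\,\big[s(Tn_L)+s(Tn_R)\big],\qquad s(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda). \tag{1}
$$

Here $T(E)=1-R(E)$ is the transmission coefficient, and $n_{L/R}(E)$ are the occupations of the incoming modes. They also observed numerically that (1) fails for the XX chain with a Néel state on both sides. As a step towards a derivation, Alba and Rottoli [10] then computed the two-point function of this chain for domain-wall and Néel states. For localized defects, growth rates are known for domain walls and Fermi seas [11–13], and Capizzi and Eisler treated period-two states at a conformal defect [14]. In all these cases a multiplet sends at most one quasiparticle towards the interface.

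Here we remove this restriction. When several members of a multiplet reach the interface, they do so at different times and with different energies. Each is mixed with a quasiparticle arriving from the other side. That quasiparticle belongs to another multiplet, whose other members scatter in turn. We call the resulting set of quasiparticles a *cluster*.

Our main result is that, for a subsystem $A$ that is a half chain or scales with $t$,

$$
\lim_{t\to\infty}\frac{S_A(t)}{t}=\kappa\int dz\,\langle z|\,s(\mathsf Q\mathsf C\mathsf Q)\,|z\rangle . \tag{2}
$$

The integral runs over the phase space of one quasiparticle, and the matrices $\mathsf C,\mathsf Q$ act on the cluster of $z$. The matrix $\mathsf C$ contains the initial correlations, $\mathsf Q$ is built from the scattering matrix, and $\kappa=1$ for Dirac and $1/2$ for Majorana fermions. We prove (2) from the lattice dynamics.

For pairs, a cluster has at most four members, and (2) gives a simple correction to (1). Beyond pairs, we prove three properties of the XX chain with a field step $\delta=h_R-h_L$.

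* Except for finitely many $\delta$, the clusters are trees. The scattering phases then drop out, although in general they do not.
* For long periods the trees are infinite. With unit hopping, period seven and a generic $|\delta|<1/4$ suffice.
* At a conformal defect, the growth rate from a mirror-symmetric density wave of period at least three is discontinuous at $\delta=0$.

Section 2 states (2) precisely. We prove it in Section 2.1 and determine the clusters of the XX chain in Section 2.2. Section 3 evaluates (2) in closed form for pairs, and Section 3.1 for the conformal defect. Section 4 lists open problems.

## 2 Quasiparticle picture with clusters

Divide each half $\ell=L,R$ into unit cells, labelled $j=0,1,\dots$ away from the interface. The cells of the two halves may have different sizes. Grouping the two cells with the same label, the single-particle space is $\ell^2(\mathbb N_0;\mathbb C^d)$, with $\mathbb C^d=\mathbb C^{d_L}\oplus\mathbb C^{d_R}$. Let $\mathcal J$ be the restriction of $\ell^2(\mathbb Z;\mathbb C^d)$ to this space, and $W_N$ the projector on the cells $j\le N$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

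If $H=\sum c_m^\dagger\mathcal H_{mn}c_n$ and the state has no anomalous correlations, set $C_{mn}=\langle c_n^\dagger c_m\rangle$ and $\kappa=1$. Otherwise use Majorana operators with $\{\gamma_m,\gamma_n\}=\delta_{mn}$, and set $H=\frac12\sum\gamma_m\mathcal H_{mn}\gamma_n$, $C_{mn}=\langle\gamma_n\gamma_m\rangle$ and $\kappa=1/2$. For a Gaussian initial state the fermionic entropy is [15]

$$
S_A(t)=\kappa\,\mathrm{Tr}\,s(QCQ),\qquad Q=e^{i\mathcal Ht}P_Ae^{-i\mathcal Ht}, \tag{3}
$$

where $P_A$ projects on $A$. For an interval or a half line this is also the entropy of the spin chain. We assume the following.

**(A1)** $\mathcal H=\mathcal J\mathcal H_0\mathcal J^\dagger+V$. Here $\mathcal H_0$ is translation invariant and of finite range, with symbol $\mathcal H_L(k)\oplus\mathcal H_R(k)$. The Hermitian interface term $V$ acts on finitely many cells.

**(A2)** $C=\mathcal JC_0\mathcal J^\dagger+K$. Here $0\le C_0\le1$ is translation invariant, with measurable symbol $C_L(k)\oplus C_R(k)$, and $\|KW_N\|_2^2=o(N)$.

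**(A3)** $A$ consists of the cells on side $\ell$ with $\chi_\ell(j/t)=1$, where $\chi_\ell$ is the indicator of a finite union of intervals. Let $P_\infty$ project on the sides on which $A$ is unbounded. If $P_\infty\neq0$, we require that $C$ and $C_0$ are projectors and that $\|[P_\infty,C]\|_1<\infty$.

These conditions cover the product states and the gapped ground states of [1].

**Scattering.** Choose real-analytic eigenvalues $\varepsilon_a(k)$ and orthonormal eigenvectors $u_a(k)$ of the symbol of $\mathcal H_0$, each supported on one side $\ell(a)$. Let $v_a=\varepsilon_a'$. Outside a finite set of threshold energies, the solutions of $\varepsilon_a(k)=E$ with $0<k<2\pi$ form finitely many analytic branches, called channels. A channel is incoming if $v<0$ and outgoing if $v>0$.

Pearson's theorem [16] states that $e^{iH_1t}Je^{-iH_2t}P_{\rm ac}(H_2)$ has strong limits as $t\to\pm\infty$ whenever $H_1,H_2$ are self-adjoint, $J$ is bounded and $H_1J-JH_2$ is trace class. Since $\mathcal H\mathcal J-\mathcal J\mathcal H_0$ has finite rank, the wave operators

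$$
\Omega_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{i\mathcal Ht}\mathcal Je^{-i\mathcal H_0t}P_{\rm ac}(\mathcal H_0)
$$

exist. They are partial isometries whose initial spaces are the modes with $\pm v>0$. The same theorem, applied to the isometry $\mathcal J^\dagger$, gives $\Omega_\pm\Omega_\pm^\dagger=P_{\rm ac}(\mathcal H)$. Hence $\Omega_-=\Omega_+\mathcal S$, where $\mathcal S$ commutes with $\mathcal H_0$ and maps incoming modes unitarily onto outgoing ones. Its fibre $\mathcal S(E)$ is the usual flux-normalized matrix of reflection and transmission amplitudes.

**Clusters.** A quasiparticle is a point $z=(y,k,a)$, where $yt>0$ is its initial distance from the interface. The integral $\int dz$ stands for $\sum_a\int dy\,dk/2\pi$. If $v_a(k)<0$, the quasiparticle arrives at the interface at time $\tau t$, with $\tau=y/|v_a(k)|$. It *scatters* if $\tau<1$. We group quasiparticles in two ways.

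* A *multiplet* consists of all quasiparticles with the same side and the same $(y,k)$.
* An *event* consists of all scattering quasiparticles with the same energy $E$ and the same $\tau$.

The cluster of $z$ is the smallest set that contains $z$ and, with each of its points, the multiplet and the event of that point. It may be countably infinite.

Take the points of a cluster as an orthonormal basis. The matrix $\mathsf C$ is block diagonal over multiplets, with entries $\langle u_a(k)|C_\ell(k)|u_{a'}(k)\rangle$. The projector $\mathsf Q$ is block diagonal too, with blocks

$$
\mathsf Q=\begin{cases}\chi_{\ell(a)}\big(y+v_a(k)\big)&\text{on a quasiparticle that does not scatter},\\[3pt]
\mathcal S(E)^\dagger\,\mathrm{diag}_b\big[\chi_{\ell(b)}\big(v_b(1-\tau)\big)\big]\,\mathcal S(E)&\text{on the event }(E,\tau).\end{cases} \tag{4}
$$

Here $b$ runs over the outgoing channels at energy $E$.

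**Theorem 1.** *Under (A1)–(A3), Eq. (2) holds. It also holds for the Rényi entropies, with $s(\lambda)$ replaced by $\ln[\lambda^r+(1-\lambda)^r]/(1-r)$, for every $r>0$ if $A$ is bounded and every $r>1/2$ otherwise.*

On an incoming channel $dy\,dk=d\tau\,dE$. Therefore the maps between members of a multiplet, or of an event, preserve $dz$. In particular the clusters that meet a null set form a null set, so we may ignore the thresholds. Splitting the pairs $z\sim z'$ of a cluster among the countably many compositions of these maps and changing variables, we obtain the mass-transport principle [17]

$$
\int dz\sum_{z'\sim z}F(z,z')=\int dz\sum_{z'\sim z}F(z',z),\qquad F\ge0. \tag{5}
$$

### 2.1 Derivation of the cluster formula

We work with a class of wave functions that is asymptotically preserved by $C^\circ=\mathcal JC_0\mathcal J^\dagger$ and by $Q$. We write $\psi\simeq\psi'$ if $\|\psi-\psi'\|\to0$ as $t\to\infty$.

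**Step 1: waves.** Fix $y>0$ and let $j=\lfloor yt\rfloor$. A *wave* is a vector of $\ell^2(\mathbb Z;\mathbb C^d)$ with Fourier transform

$$
\psi(k)=e^{-i[j\alpha(k)+t\beta(k)]}g(k)\,u_a(k).
$$

The functions $\alpha,\beta$ are real analytic on an open interval, and $g\in L^2$ is supported there and independent of $t$. We call $\eta=y\alpha'+\beta'$ the position of the wave. In the following three rules, the conditions must hold at almost every $k$ with $g(k)\ne0$.

1. Let $X$ be the cell index and $\chi$ a step function. If $\eta$ avoids the jumps of $\chi$, then $\chi(X/t)\psi\simeq\chi(\eta)\psi$.
2. If $\eta>0$ and $\eta+v_a>0$, then $e^{-i\mathcal Ht}\mathcal J\psi\simeq\mathcal Je^{-i\mathcal H_0t}\psi$.
3. If $\eta>0$ and $\pm v_a>0$, then $\Omega_\pm\psi\simeq\mathcal J\psi$.

All the operators involved are uniformly bounded. By density we may therefore take $g$ smooth, with a small compact support on which the conditions hold everywhere. Two integrations by parts show that the component of $\psi$ in cell $j'$ is $O((t+|j'|)^{-2})$ when $j'/t$ stays away from the range of $\eta$. This proves rule 1.

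For rules 2 and 3, Duhamel's formula bounds the error by

$$
\int dt'\,\big\|(\mathcal H\mathcal J-\mathcal J\mathcal H_0)e^{-i\mathcal H_0t'}\psi\big\|,
$$

taken over $0<t'<t$ and over $\pm t'>0$, respectively. The integrand involves only finitely many cells. For these cells the $k$-derivative of the phase has modulus $t\eta+t'v_a+O(1)$, which exceeds a positive constant times $t+|t'|$. The integrand is thus $O((t+|t'|)^{-2})$, and the integral tends to zero.

**Step 2: action of $C^\circ$ and $Q$.** Consider waves of the special form

$$
\psi(k')=e^{-ij\alpha(k')}\sqrt{\alpha'(k')}\,f(\alpha(k'))\,u_a(k'),\qquad\alpha'>0. \tag{6}
$$

With $k=\alpha(k')$, we say that $\psi$ has amplitude $f(k)$ at the point $z(k)=(y\alpha'(k'),k',a)$.

Let $Y$ be $C^\circ$ or $Q$, and let $\mathsf Y$ be $\mathsf C$ or $\mathsf Q$, respectively. We claim that $Y\mathcal J\psi\simeq\mathcal J\sum\psi_1$, where the finitely many waves $\psi_1$ have the form (6), with amplitudes

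$$
f_1(k)=\langle z_1(k)|\mathsf Y|z(k)\rangle f(k) \tag{7}
$$

at the points $z_1(k)$ of the block of $\mathsf Y$ that contains $z(k)$.

For $C^\circ$, rule 1 gives $\mathcal J^\dagger\mathcal J\psi\simeq\psi$. The operator $C_0$ then mixes the bands at fixed $k'$, which is (7).

For $Q$, split the support of $\psi$ into the parts that do and do not scatter. On the second part, rule 2 reduces the dynamics to the free one, which moves the position to $\eta+v_a$. By rule 1, $P_A$ multiplies the wave by $\chi_{\ell(a)}(\eta+v_a)$. Rule 2 then undoes the evolution. This gives the first line of (4).

Cut the scattering part at the thresholds, so that $\psi$ lies in one channel. Rule 3 and the intertwining property give

$$
e^{-i\mathcal Ht}\mathcal J\psi\simeq\Omega_-e^{-i\mathcal H_0t}\psi=\Omega_+\mathcal Se^{-i\mathcal H_0t}\psi .
$$

The vector $\mathcal Se^{-i\mathcal H_0t}\psi$ is a sum of outgoing waves. As a function of the energy they all have the phase $j\alpha+tE$, whose derivative is $t(1-\tau)+O(1)$. The position in channel $b$ is therefore $v_b(1-\tau)>0$.

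By rule 3 we may replace $\Omega_+$ with $\mathcal J$. By rule 1, $P_A$ then acts as the diagonal matrix in (4), which we call $\chi^{\rm out}$. Using rule 3 twice more, we find

$$
Q\mathcal J\psi\simeq e^{i\mathcal Ht}\Omega_+\chi^{\rm out}\mathcal Se^{-i\mathcal H_0t}\psi=\Omega_-\mathcal S^\dagger\chi^{\rm out}\mathcal S\psi\simeq\mathcal J\mathcal S^\dagger\chi^{\rm out}\mathcal S\psi .
$$

The last vector consists of incoming waves at positions $|v|\tau$, which are the points of the event of $z(k)$. A change from one incoming channel to another is an increasing analytic change of momentum. The flux normalization of $\mathcal S$ supplies the square root of its Jacobian, as (6) requires. This proves (7).

We have assumed that the $k$ for which $\tau=1$, or for which a final position falls on a jump of $\chi_\ell$, form a null set. For given $\alpha$ and $k$, these coincidences occur at finitely many $y$, and only countably many $\alpha$ appear below. By Fubini's theorem the assumption holds for almost every $y$.

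**Step 3: traces.** The state $|j,o\rangle$ on orbital $o$ of cell $j$ has Fourier transform $e^{-ijk}\sum_a\overline{u_a(k)_o}\,u_a(k)$. This is a sum of waves (6) with $\alpha(k)=k$.

Now let $Y$ be any finite product of $C^\circ$ and $Q$, and let $\mathsf Y$ be the same product of $\mathsf C$ and $\mathsf Q$. Iterating (7) gives, for almost every $y$,

$$
\sum_o\langle j,o|Y|j,o\rangle=\sum_{\rm paths}\int\frac{dk}{2\pi}\,e^{ij(k'-k)}\sqrt{\frac{dk'}{dk}}\,\langle u_a(k)|u_{a'}(k')\rangle\,\mathcal A(y,k)+o(1). \tag{8}
$$

A path leads from $(y,k,a)$ to $(y\,dk/dk',k',a')$, and $\mathcal A$ is the product of the matrix elements along it. We set $\mathcal A=0$ where the path does not exist. The maps $k\mapsto k'$ are analytic, finite in number and independent of $y$. The error term is bounded uniformly in $y$.

Integrate (8) over $0<y<\Lambda$. The left side becomes $t^{-1}\mathrm{Tr}(YW_{\Lambda t})+O(1/t)$. If $k'\ne k$, then

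$$
\int_0^\Lambda dy\,e^{i\lfloor yt\rfloor(k'-k)}\mathcal A(y,k)\longrightarrow0 .
$$

This follows from a geometric sum when $\mathcal A$ is a step function of $y$, and in general by density in $L^1$.

By analyticity, $k'=k$ holds either on a discrete set or identically. In the second case the path returns to the same $y$, and the overlap in (8) equals $\delta_{aa'}$. Exactly the closed paths survive, and dominated convergence yields

$$
\lim_{t\to\infty}\frac1t\mathrm{Tr}(YW_{\Lambda t})=\int_{y<\Lambda}dz\,\langle z|\mathsf Y|z\rangle . \tag{9}
$$

**Step 4: restoring $K$.** Call a uniformly bounded family of operators $Y$ *local* if for every $\Lambda$ there is a $\Lambda'$ with $\|(1-W_{\Lambda't})YW_{\Lambda t}\|_2^2=o(t)$. Products of local families are local.

The operator $C^\circ$ is local because the Fourier coefficients of its symbol are square summable, and $K$ is local by (A2). Expanding the exponential shows that the elements of $e^{\pm i\mathcal Ht}$ between cells at distance $D\ge v_0t$ are $O(e^{-D})$, for some constant $v_0$. Hence $Q$ is local too.

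It follows from (A2) that $\|KYW_{\Lambda t}\|_2^2=o(t)$ for every product $Y$ of these operators. By the Cauchy–Schwarz inequality, any term containing $K$ contributes $o(t)$ to the trace in (9). Thus (9) holds with $C$ in place of $C^\circ$.

**Step 5: the entropy.** Write

$$
Q-P_\infty=e^{i\mathcal Ht}(P_A-P_\infty)e^{-i\mathcal Ht}+i\int_0^tdt'\,e^{i\mathcal Ht'}[\mathcal H,P_\infty]e^{-i\mathcal Ht'} .
$$

Here $P_A-P_\infty$ acts on $O(t)$ cells and $[\mathcal H,P_\infty]$ on finitely many. Therefore, for large $\Lambda$,

$$
\|Q-P_\infty\|_1=O(t),\qquad\|(Q-P_\infty)(1-W_{\Lambda t})\|_1\to0 . \tag{10}
$$

Suppose first that $A$ is bounded, so that $P_\infty=0$. By (10) the cutoff in (9) can be removed for $Y=(QCQ)^n$. Approximate $s$ uniformly within $\epsilon$ by a polynomial that vanishes at zero. Since $Q$ has rank $O(t)$ and $\mathsf Q$ vanishes at large $y$, both sides of (2) change by $O(\epsilon)$. This proves (2).

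Suppose now that $A$ is unbounded, and let $\mathcal D=i[Q,C]$. Since $Q$ and $C$ are projectors,

$$
Q\mathcal D=\mathcal D(1-Q),\qquad Q\mathcal D^2=QCQ-(QCQ)^2 .
$$

Hence $s(QCQ)=QG(\mathcal D)$, where $G$ is the even function on $[-\frac12,\frac12]$ with $G(\sqrt{\lambda(1-\lambda)})=s(\lambda)$. The same identities hold for $\mathsf D=i[\mathsf Q,\mathsf C]$, which vanishes at large $y$.

Equation (10), assumption (A3) and the locality of $C$ give $\|\mathcal D\|_1=O(t)$ and, for large $\Lambda$, $\|\mathcal D(1-W_{\Lambda t})\|_2^2=o(t)$. The cutoff in (9) can thus be removed for $Y=Q\mathcal D^{2n}=\mathcal D(1-Q)\mathcal D^{2n-2}\mathcal D$.

Finally, $G(x)/|x|$ is continuous and vanishes at $x=0$. Cutting it off near zero, dividing by $|x|$ and applying the Weierstrass theorem, we find an even polynomial $p$ with $p(0)=0$ and $|G(x)-p(x)|\le\epsilon|x|$. Replacing $G$ by $p$ changes $S_A/t$ by at most $\epsilon\|\mathcal D\|_1/t=O(\epsilon)$. It also changes the right side of (2) by $O(\epsilon)$. This proves (2).

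For the Rényi entropies the argument is the same, since $G(x)=o(|x|)$ when $r>1/2$. ∎

### 2.2 Clusters for the inhomogeneous XX chain

Consider the XX chain with dispersions $h_\ell-J_\ell\cos q$, $J_\ell>0$, and any number-conserving interface term $V$. Let the initial state have periods $\nu_L,\nu_R$ and no anomalous correlations.

It is convenient to measure the rescaled distance $\xi$ in sites and to direct the momentum $q$ towards the interface. Then $dz=d\xi\,dq/2\pi$. A multiplet consists of the momenta $q+2\pi a/\nu_\ell$ at fixed $\xi$, and a quasiparticle scatters if $\xi<J_\ell\sin q$.

Let $I$ be the overlap of the two bands, which we take to have positive length. An event with $E\in I$ has one member from each side, and any other event has a single member. We can thus draw a cluster as a bipartite graph. Its vertices are the multiplets, and its edges are the events with $E\in I$.

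Define the Chebyshev polynomials $p_\ell$ and the finite sets $Z_\ell$ by

$$
p_\ell(h_\ell-J_\ell\cos q)=\cos(\nu_\ell q),\qquad Z_\ell=\{E:p_\ell(E)=\pm1\}=\Big\{h_\ell-J_\ell\cos\frac{\pi m}{\nu_\ell}\Big\}_{m=0}^{\nu_\ell}.
$$

We call the step *nonresonant* if $Z_L\cap Z_R=\emptyset$, $p_L$ is injective on $Z_R$, and $p_R$ is injective on $Z_L$.

Each violation of these conditions is a polynomial equation for $\delta=h_R-h_L$. The equation is nontrivial, because a nonconstant polynomial is not periodic. For given $J_\ell$ and $\nu_\ell$, only finitely many $\delta$ are therefore resonant. For $J_L=J_R=1$, a transcendental $\delta$ is nonresonant for all periods.

**Theorem 2.** *Let the step be nonresonant.*

*(a) Almost every cluster is a tree.*

*(b) The limit (2) depends on $V$ only through $T(E)$. It does not change if the initial state on either side is translated by any number of sites.*

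*(c) If $\nu_L,\nu_R\ge2$, the fraction of edges that belong to infinite trees is at least*

$$
1-\frac{2}{|I|}\Big(J_L\sin\frac{\pi}{\nu_L}+J_R\sin\frac{\pi}{\nu_R}\Big). \tag{11}
$$

Part (a) is a question about an algebraic correspondence, of the kind raised for étale correspondences in [18]. We settle it here with the classical method of using branch points to control a tower of field extensions.

*Proof of (a).* Let $E_0,E_1,\dots,E_N=E_0$ be the energies of the edges of a cycle. The edges $r-1$ and $r$ share a multiplet on side $\ell_r$, and the sides alternate. The two momenta in this multiplet lie in $(0,\pi)$. They differ by an angle $\theta_r\in(2\pi/\nu_{\ell_r})\mathbb Z$ with $0<|\theta_r|<\pi$. With $c_r(E)=(h_{\ell_r}-E)/J_{\ell_r}$, this gives

$$
c_r(E_{r-1})^2+c_r(E_r)^2-2\cos\theta_r\,c_r(E_{r-1})c_r(E_r)=\sin^2\theta_r . \tag{12}
$$

There are countably many sequences of sides and angles. For each of them $E_N$ is an analytic function of $E_0$ on an interval. It suffices to show that this function is not the identity, since then only countably many energies lie on cycles.

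Equation (12) is symmetric and quadratic in the two energies. If one of them has $c_r=\cos q$, with $q$ possibly complex, the roots for the other are $c_r=\cos(q\pm\theta_r)$. Both roots have the same value of $p_{\ell_r}$ as the given energy. They are distinct unless that energy is a band edge of side $\ell_r$, and the band edges belong to $Z_{\ell_r}$.

Let $\mathbb K_i=\mathbb C(E_0,\dots,E_i)$ be the field generated by these functions of $E_0$. We show by induction that $\mathbb K_{i+1}$ has degree two over $\mathbb K_i$. Equivalently, $1-c_{i+1}(E_i)^2$ is not a square in $\mathbb K_i$.

First we construct a numerical solution of the first $i$ equations (12), working backwards. Let $E_i^*$ be a band edge of side $\ell_{i+1}$. Since $Z_L\cap Z_R=\emptyset$, it is not in $Z_{\ell_i}$. Given $E_r^*\notin Z_{\ell_r}$, the two roots for $E_{r-1}$ are distinct and lie outside $Z_{\ell_r}$. They share the value of $p_{\ell_r}$, so by nonresonance at most one lies in the set $Z$ of the other side. We choose a root $E_{r-1}^*\notin Z_L\cup Z_R$.

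At this solution both partial derivatives of each equation are nonzero. By the implicit function theorem it extends to a holomorphic solution near $E_0^*$, with $dE_i/dE_0\ne0$.

By the induction hypothesis, (12) gives the minimal polynomial of $E_r$ over $\mathbb K_{r-1}$ for each $r\le i$. The holomorphic solution therefore defines an embedding of $\mathbb K_i$ into the meromorphic germs at $E_0^*$. The image of $1-c_{i+1}(E_i)^2$ has a simple zero, so it is not a square. This completes the induction. In particular $E_N\notin\mathbb K_{N-1}$, and $E_N$ is not identically $E_0$.

*Proof of (b).* Away from the edges, $\mathsf Q$ is diagonal and independent of $V$. On an edge it equals $0$, $1$, $\Pi$ or $1-\Pi$, where

$$
\Pi=\mathcal S^\dagger\begin{pmatrix}1&0\\0&0\end{pmatrix}\mathcal S=\begin{pmatrix}R&\sqrt{RT}\,e^{i\varphi}\\\sqrt{RT}\,e^{-i\varphi}&T\end{pmatrix}. \tag{13}
$$

Multiplying all members of a multiplet by a common phase changes neither $\mathsf C$ nor the integrand of (2). On a tree these phases can be chosen one after another, starting from a root, so as to remove every $\varphi$. A translation by $m$ sites conjugates $\mathsf C$ by the phases $e^{iqm}$. This conjugation can be moved onto $\mathsf Q$, where it only changes the $\varphi$'s.

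*Proof of (c).* The edges are labelled by $E\in I$ and $0<\tau<1$, so they have measure $|I|/2\pi$. The vertices on side $\ell$ that carry an edge have measure at most

$$
\int_0^{2\pi/\nu_\ell}\frac{dq}{2\pi}\max_aJ_\ell\sin\Big(q+\frac{2\pi a}{\nu_\ell}\Big)=\frac{J_\ell}{\pi}\sin\frac{\pi}{\nu_\ell}.
$$

We now use a standard counting argument [17]. Let each edge of a finite tree spread a unit mass evenly over the vertices of that tree. A finite tree has fewer edges than vertices, so each vertex receives less than one. By (5), the measure of the edges in finite trees is at most the measure of the vertices that carry an edge. This gives (11). ∎

For $J_L=J_R=1$ one has $|I|=2-|\delta|$. With $\nu_L=\nu_R=7$, the bound (11) is positive for $|\delta|<2-4\sin(\pi/7)\approx0.26$. For any fixed transcendental $|\delta|<2$, it tends to one as both periods grow.

The infinite trees describe actual correlations. Take one fermion per cell on each side, and $0<T<1$, as for the plain step of [1]. Two quasiparticles leaving different events of the same vertex then have a nonzero correlation. Indeed, only that vertex contributes to it, and all entries of $\mathcal S$ and of the block of $\mathsf C$ are nonzero. The outgoing quasiparticles of an infinite tree therefore cannot be divided into finite, mutually uncorrelated groups.

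**Recursion for the growth rate.** The tree structure gives closed equations for the half-chain rate $\Gamma=\lim S_L/t$ of a pure state. For two projectors,

$$
(\mathsf C-\mathsf Q)^2=\mathsf Q(1-\mathsf C)\mathsf Q+(1-\mathsf Q)\mathsf C(1-\mathsf Q).
$$

Since $s(\lambda)=s(1-\lambda)$ and the two halves have the same entropy, (2) becomes

$$
\Gamma=\frac12\int dz\int d\rho_z(\lambda)\,s(\lambda^2), \tag{14}
$$

where $\rho_z$ is the spectral measure of $\mathsf C-\mathsf Q$ at $z$.

We compute $\rho_z$ by the cavity method [19]. If $z$ lies on an edge, let $\bar z$ be the other member of that edge. Let $g_z(\omega)$ be the diagonal element of the resolvent at $z$ after the matrix element between $z$ and $\bar z$ is removed. Set $\Sigma_z=RT\,g_{\bar z}$ if $z$ lies on an edge, and $\Sigma_z=0$ otherwise.

The branches attached to a multiplet $u$ are disjoint. The Schur complement formula thus gives, for $z\in u$,

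$$
\begin{gathered}
B_u=\omega-\mathsf C_u+\mathrm{diag}_{z'\in u}\big(\mathsf Q_{z'z'}-\Sigma_{z'}\big),\\
g_z=\big[(B_u+\Sigma_z|z\rangle\langle z|)^{-1}\big]_{zz},\qquad\int\frac{d\rho_z(\lambda)}{\omega-\lambda}=\big[B_u^{-1}\big]_{zz}.
\end{gathered} \tag{15}
$$

Here $\mathsf C_u$ is the $\nu_\ell\times\nu_\ell$ block of $u$. On an edge, $\mathsf Q_{zz}$ equals $R$ for the left member and $T$ for the right one. Elsewhere it equals $1$ on the left and $0$ on the right.

Iterating (15) from $g=0$ gives the resolvents of the tree truncated at increasing depth. The truncated operators are uniformly bounded and converge strongly. The iteration therefore converges for every nonreal $\omega$, on finite and infinite trees alike.

## 3 Analytical benchmarks

We now evaluate (2) in closed form and compare with earlier results. If the Hamiltonian is homogeneous, $\mathsf Q$ is diagonal. Equation (2) then splits into a sum over multiplets, as in [5–7,9].

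In the rest of this section $A$ is the left half and each block $\mathsf C_u=|\psi_u\rangle\langle\psi_u|$ has rank one. We may replace $\mathsf Q\mathsf C\mathsf Q$ by $\mathsf C\mathsf Q\mathsf C$ in (2). To see this, let $U$ be the partial isometry in the polar decomposition of $\mathsf Q\mathsf C$, and apply (5) to $F=|\langle z|U\,s(\mathsf C\mathsf Q\mathsf C)^{1/2}|z'\rangle|^2$. Thus

$$
\Gamma=\kappa\int du\,[s(\mathsf M)]_{uu},\qquad\mathsf M_{uu'}=\langle\psi_u|\mathsf Q|\psi_{u'}\rangle , \tag{16}
$$

where the integral runs over the multiplets of both sides. The matrix $\mathsf M$ is a tight-binding model on the graph of the cluster.

Suppose that the multiplets are pairs with opposite velocities, as in [1]. Each pair has one incoming member, so a nontrivial graph is a single edge. From (13) and (16),

$$
\Gamma=\int_I\frac{dE}{2\pi}\,\mathrm{Tr}\,s\begin{pmatrix}1-Tn_L&\sqrt{RTn_Ln_R}\\\sqrt{RTn_Ln_R}&Tn_R\end{pmatrix}. \tag{17}
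$$

An empty side corresponds to $n_\ell=0$, since its outgoing modes are pure and uncorrelated with the rest.

Equation (17) also holds for the Ising chain, with $I$ the overlap of the positive-energy bands. There the energies $\pm E$ are related by $n_\ell\to1-n_\ell$, which maps the eigenvalues $\lambda$ of the matrix to $1-\lambda$. The two contributions are equal and cancel the factor $\kappa=1/2$.

The conjecture (1) is (17) without the off-diagonal entries. By strict concavity of $s$, it is an upper bound, and it is exact if and only if $RTn_Ln_R=0$ almost everywhere. The correction is small at small occupations, which may explain why it is not visible in the Ising data of [1].

For the two-sided Néel quench in the XX chain, $n_L=n_R=1/2$ and

$$
\Gamma=\int_I\frac{dE}{\pi}\,s\Big(\frac{1+\sqrt R}{2}\Big).
$$

### 3.1 Entanglement growth across a conformal defect

Consider the XX chain with $J_L=J_R=1$, a step $\delta$, and the conformal defect of Eisler and Peschel [11]. The central bond has hopping $-\sqrt{T_0}/2$, and its two sites carry the extra potentials $\pm\sqrt{R_0}/2$, where $0<T_0=1-R_0<1$.

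Label the sites of each half by $x=0,1,\dots$. We occupy the sites $x\equiv0\pmod\nu$ on the left and $x\equiv m\pmod\nu$ on the right, with $\nu\ge2$. The choice $m=0$ is mirror symmetric, and $m=\nu-1$ is a uniform density wave. Let $\Gamma_m(\delta)$ be the growth rate.

At distance $\xi<1$, the momenta that scatter fill an interval of length $2\arccos\xi$. The multiplets on one side with exactly $n\ge1$ scattering members therefore have measure

$$
w_n=\frac1\nu\int_0^1d\xi\,\max\Big(0,\,1-\Big|n-\frac\nu\pi\arccos\xi\Big|\Big).
$$

We also define

$$
\mathcal F_n(\sigma)=2s\left(\frac12+\sqrt{\Big(\frac12-\frac{nT_0}{\nu}\Big)^2+\frac{R_0T_0\,\sigma^2}{\nu^2}}\right),\qquad\sigma_{n,m}=\Big|\sum_{a=1}^ne^{2\pi iam/\nu}\Big| .
$$

Finally, let $\mu_n$ be the spectral measure of the adjacency matrix of the $n$-regular tree. For $n=1$ it has mass $1/2$ at $\sigma=\pm1$. For $n\ge2$ it is the Kesten–McKay law [20],

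$$
d\mu_n=\frac{n\sqrt{4(n-1)-\sigma^2}}{2\pi(n^2-\sigma^2)}\,d\sigma,\qquad|\sigma|\le2\sqrt{n-1}.
$$

**Theorem 3.** *One has*

$$
\Gamma_m(0)=\sum_{n\ge1}w_n\,\mathcal F_n(\sigma_{n,m}),\qquad\lim_{\delta\to0,\ \delta\ne0}\Gamma_m(\delta)=\sum_{n\ge1}w_n\int d\mu_n(\sigma)\,\mathcal F_n(\sigma). \tag{18}
$$

*For every $\nu\ge3$, the limit is strictly larger than $\Gamma_0(0)$.*

*Proof.* Collect the two sites with label $x$ into a vector $\psi_x\in\mathbb C^2$. The defect amounts to the boundary condition

$$
\psi_{-1}=\mathcal B\psi_0,\qquad\mathcal B=\begin{pmatrix}-\sqrt{R_0}&\sqrt{T_0}\\\sqrt{T_0}&\sqrt{R_0}\end{pmatrix},\qquad\mathcal B^2=1 .
$$

Insert $\psi_x=e^{-i\hat qx}\psi_{\rm in}+e^{i\hat qx}\psi_{\rm out}$, with $\hat q=\mathrm{diag}(q_L,q_R)$. This gives

$$
\psi_{\rm out}=(e^{-i\hat q}-\mathcal B)^{-1}(\mathcal B-e^{i\hat q})\,\psi_{\rm in}.
$$

At $\delta=0$ we obtain $\mathcal S=e^{iq}\mathcal B$, so the matrix (13) has $T=T_0$ and a constant phase. Inside the band, $\mathcal S$ is jointly continuous in $E$ and $\delta$ near $\delta=0$. The components of $\psi_u$ are $\nu^{-1/2}$ on the left and $\nu^{-1/2}e^{iqm}$ on the right.

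Let $\delta=0$. The $n$ scattering members of a left multiplet meet the $n$ members of the right multiplet with the same $(\xi,q)$. The graph consists of two vertices joined by $n$ parallel edges, whose momenta are consecutive.

The matrix $\mathsf M$ thus has diagonal entries $1-nT_0/\nu$ and $nT_0/\nu$. Its off-diagonal entry has modulus $\sqrt{R_0T_0}\,\sigma_{n,m}/\nu$. Hence $\mathrm{Tr}\,s(\mathsf M)=\mathcal F_n(\sigma_{n,m})$, which gives the first formula.

All sufficiently small $\delta\ne0$ are nonresonant. Take any sequence of such values tending to zero. By Theorem 2(a), almost every multiplet $u$ lies in a tree for all of them. We may also assume that no member of $u$ has $\xi=\sin q$.

Suppose that $n$ members of $u$ scatter. Crossing an edge changes $(\xi,q)$ by $O(\delta)$. Within any fixed graph distance of $u$, all vertices therefore have $n$ edges once $\delta$ is small, and $T\to T_0$ on these edges. After removing the phases, the moments $[\mathsf M^r]_{uu}$ converge to those of

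$$
\mathsf M_\infty=\frac12+\Big(\frac12-\frac{nT_0}\nu\Big)\mathsf Z+\frac{\sqrt{R_0T_0}}{\nu}\,\mathsf A .
$$

Here $\mathsf A$ is the adjacency matrix of the $n$-regular tree, and $\mathsf Z=\pm1$ on left and right vertices. Since $\mathsf Z$ and $\mathsf A$ anticommute,

$$
\Big(\mathsf M_\infty-\frac12\Big)^2=\Big(\frac12-\frac{nT_0}\nu\Big)^2+\frac{R_0T_0}{\nu^2}\,\mathsf A^2 .
$$

The function $s$ is continuous and symmetric about $1/2$, so $[s(\mathsf M)]_{uu}\to\frac12\int d\mu_n\,\mathcal F_n$. The integrand in (16) is at most $\ln2$ and vanishes for $\xi>1$. Dominated convergence and the sum over the two sides give the second formula.

The function $\mathcal F_n$ is strictly decreasing in $|\sigma|$ on $[0,n]$, and $\sigma_{n,0}=n$. For $n=1$ the terms of the two sums in (18) coincide. For $n\ge2$ one has $|\sigma|<n$ almost surely under $\mu_n$, so the term of the second sum is strictly larger whenever $w_n>0$. For $\nu\ge3$ this happens for some $n\ge2$. ∎

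As an example, take $\nu=3$ and $T_0=1/2$. Then $w_1=(\sqrt3-1)/\pi$ and $w_2=(2-\sqrt3)/2\pi$. The proof applies equally to the second Rényi entropy, for which the integral over $\mu_2$ is elementary. The result is

$$
\Gamma^{(2)}=\frac{2(\sqrt3-1)}{\pi}\ln\frac97+\frac{2-\sqrt3}{\pi}\ln\frac{18}{b},\qquad
b=\begin{cases}14,&\delta=0,\ m=0,\\11,&\delta=0,\ m=1,2,\\6+\sqrt{35},&\delta\to0,\ \text{any }m.\end{cases}
$$

For $m=0$, an arbitrarily small step raises the rate by about ten percent. At $\delta=0$ the states with different $m$ have the same occupations and the same $T$, yet their rates differ. No formula built from $T$ and $n_{L/R}$ alone can therefore hold in general.

The jump is an interference effect. At $\delta=0$ the same two multiplets meet $n$ times, and the amplitudes add coherently. At $\delta\ne0$ a multiplet meets $n$ different partners. The limits $t\to\infty$ and $\delta\to0$ do not commute.

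As a check, for $\delta=0$ and $m=0$ the eigenvalues of $\mathsf M$ satisfy $\lambda(1-\lambda)=T_0\,\frac n\nu\big(1-\frac n\nu\big)$. This has the form of the known relation between entanglement spectra with and without a conformal defect [11,14].

## 4 Conclusions

We have proved a formula for the hydrodynamic limit of the entanglement entropy of free fermions with an interface, valid for all periodic Gaussian initial states. Its basic objects are clusters of multiplets linked by scattering, of which the pairs of [1] are the simplest case. In the XX chain the clusters are generically trees, they percolate at long periods, and the rate follows from the recursion (15). When loops appear, the rate can depend on phases and can jump.

Several questions remain open. The proof gives no estimate of the finite-time corrections, which would describe how the jump of Theorem 3 builds up. The bound (11) is only a sufficient condition for percolation, and the exact threshold is unknown. We have not determined whether loops actually occur at the resonant steps $\delta\ne0$, although Theorem 1 applies there in either case. Finally, the derivation relies on Gaussianity and does not address the interacting XXZ chain studied in [1].
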